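\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qa}{{\mathfrak{q}_1}}
\newcommand{\qb}{{\mathfrak{q}_2}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\Db}{\overline{D}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tXc}{\widetilde{\check{X}}}
\newcommand{\tYc}{\widetilde{\check{Y}}}
\DeclareMathOperator{\Gal}{Gal}
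\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Frobenius eigenspaces and $p$-adic Jacquet--Langlands]{Frobenius eigenspaces and the $p$-adic Jacquet--Langlands correspondence for Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Newton's $p$-adic Jacquet--Langlands correspondence for the completed cohomology of Shimura curves over a totally real field, including the isomorphism of eigenvarieties. The comparison of completed cohomology with vanishing cycles is reduced to a lemma about $2\times 2$ matrices, which also shows that corresponding Hecke eigenspaces are isomorphic.
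\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to simplify the proof of the $p$-adic Jacquet--Langlands correspondence of Newton \cite{New}. Let $D$ and $D'$ be quaternion algebras over a totally real field $F$, split at exactly one infinite place and above $p$. Suppose that $D'$ is obtained from $D$ by adding two primes $\qa,\qb$ to the discriminant. The correspondence relates the completed cohomology $\tH'$ of the Shimura curves for $D'$ to the $\qa\qb$-new part $\tH^{\new}$ of the completed cohomology for $D$. Both are localised at a non-Eisenstein maximal ideal.

A $p$-adic Jacquet--Langlands map between eigencurves was first obtained by Chenevier \cite{Chen}, by interpolation. Newton's construction is geometric. It starts from an exact sequence of character groups found by Ribet \cite{Rib} and generalised by Rajaei \cite{Raj}. Passing to the limit over the level at $p$, as in Emerton's theory \cite{Emint}, produces one module $\tY$ of vanishing cycles which is visible on both sides. It remains to compare $\tY$ with $\tH'$ and $\tH^{\new}$. This is not formal, since a system of eigenvalues occurring in a quotient of a Banach space need not occur in the space itself. In \cite{New} the comparison is made through the monodromy pairing. It uses N\'eron models of Jacobians, component groups, the weight-monodromy theorem and the closed image theorem for admissible representations.

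We use Frobenius in place of monodromy, and need none of these tools. By a theorem of Carayol, the Galois action makes $\tH'$ and $\tH^{\new}$ into modules for the ring of $2\times2$ matrices over the Hecke algebra. After inverting $p$, we identify $\tY$ with an eigenspace of a normalised square of Frobenius, at $\qa$ on $\tH'$ and at $\qb$ on $\tH^{\new}$. The determinant forces the projector onto this eigenspace to be a matrix of rank one. A module over a matrix ring can be recovered from the image of such a projector, and the correspondence follows.

The results we quote concern curves at finite level (Sections \ref{sec:van}, \ref{sec:models} and \ref{sec:hecke}), apart from the basic properties of completed cohomology and of the Jacquet functor. We use no result of \cite{New}, and we prove the exact sequence of Ribet and Rajaei in the case we need. That proof is Ribet's and is not new. The degeneracy maps are treated in Proposition \ref{prop:new} much as in \cite[\S3]{Rib}, and playing a Frobenius eigenvalue against the determinant is the idea behind Mazur's principle \cite[\S6]{Rib}. Carayol's theorem was applied to completed cohomology in \cite[\S5.5]{Emlg} and \cite[Proposition 4.13]{New}. The closest precedent we know for our use of it is Helm's comparison of Tate modules with character groups at finite level \cite{Helm}. For a different geometric approach to Jacquet--Langlands transfer, through Igusa stacks, see \cite{vHS}.

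Here is a summary of what is proved. References to \cite{New} follow the numbering of the arXiv version.

\subsection{Level lowering}
The $p$-adic Mazur principle \cite[Theorems 4.29 and 4.33]{New} is a by-product of the method (Theorem \ref{thm:mazur}). We do not need the hypothesis that Frobenius is non-scalar. This theorem plays no part in the other proofs.

\subsection{The $p$-adic Jacquet--Langlands correspondence}
We prove the three statements which make up the correspondence, with no additional hypotheses: the integral exact sequences (Theorem \ref{thm:RR}), the bijection between systems of Hecke eigenvalues (Corollary \ref{cor:eigen}) and the isomorphism of eigenvarieties (Theorem \ref{thm:ocjl}). These are \cite[Theorem 4.38, Corollary 4.41 and Theorem 5.18]{New}. The second is obtained in a stronger form. For every system of eigenvalues, the eigenspaces in $\tH'$ and $\tH^{\new}$ are isomorphic representations of $\Gal(\overline F/F)\times\GL_2(F\otimes\Q_p)$.

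\section{Preliminaries}
Fix a finite extension $E/\Q_p$, with ring of integers $\OO$ and uniformiser $\varpi$. Cohomology means \'etale cohomology over an algebraic closure of the base field, with coefficients in $\OO$. We write $N_E=N\otimes_\OO E$. Suppose that a commutative $\OO$-algebra $A$ acts on $N$ and that $\lambda:A\to E'$ is an $\OO$-algebra map to a finite extension of $E$. Then $N[\lambda]$ denotes the $\lambda$-eigenspace in $N\otimes_\OO E'$, and $\lambda$ \emph{occurs in} $N$ if $N[\lambda]\neq0$.

\subsection{Vanishing cycles}\label{sec:van}
Let $\cX$ be a proper semistable curve over the integers of a local field of residue characteristic different from $p$. Write $\cX_\eta$ and $\cX_s$ for its fibres and $\cX_s^\nu$ for the normalisation of $\cX_s$. Orient the dual graph of the geometric special fibre, and let $C^0$ and $C^1$ be the modules of $\OO$-valued functions on its vertices and edges. Let $d:C^0\to C^1$ be the coboundary map and $\partial$ its transpose. Put
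\[X=\ker\partial,\qquad \check X=\coker d.\]
The theory of vanishing cycles \cite[XIII, XV]{SGA7} gives $\ker d=H^0(\cX_\eta)$ and $\coker\partial=H^2(\cX_\eta)(1)$, together with Galois equivariant exact sequences of finite free $\OO$-modules
\begin{gather}
0\to H^1(\cX_s)\to H^1(\cX_\eta)\to X(-1)\to0,\label{eq:sp}\\
0\to\check X\to H^1(\cX_s)\xrightarrow{\ \omega\ }H^1(\cX_s^\nu)\to0.\label{eq:norm}
\end{gather}
A geometric Frobenius element acts on $X$ and on the terms of \eqref{eq:norm} as pullback by the Frobenius morphism $\Fr$ of $\cX_s$. Both sequences are compatible with pullback and trace along finite \'etale maps respecting the orientations. On $C^0$ and $C^1$ the trace is summation over fibres.

\subsection{Modules over a matrix ring}
The following lemma will be applied to both quaternion algebras.

\begin{lemma}\label{lem:matrix}
Let $A$ be a commutative $E$-algebra, and let $\Phi\in\Mat(A)$ have determinant $c\in E\setminus\{0,1\}$. Let $N$ be a $\Mat(A)$-module killed by a power of $(\Phi-1)(\Phi-c)$. Write $N=N_1\oplus N_c$ for the decomposition into generalised eigenspaces, and let $P$ be either summand.
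\begin{enumerate}
\item The $A$-module $N$ is a direct summand of $P^{\oplus4}$.
\item For each $\lambda:A\to E'$ there is an isomorphism $N[\lambda]\cong(E')^2\otimes_{E'}P[\lambda]$ of $\Mat(A)$-modules, where matrices act on $(E')^2$ through $\lambda$.
\end{enumerate}
The maps involved are built from the action of matrices, and commute with all $\Mat(A)$-linear endomorphisms of $N$.
\end{lemma}
\begin{proof}
The annihilator of $N$ is a two-sided ideal, so it is $\Mat(I)$ for an ideal $I$ of $A$. Both sides of (2) vanish unless $\lambda(I)=0$. We may therefore replace $A$ by $A/I$ and assume that $N$ is faithful.

The projector $e$ onto $P$ is a polynomial in $\Phi$ with coefficients in $E$. Modulo any prime of $A$, the two eigenvalues of $\Phi$ lie in $\{1,c\}$ and have product $c$, so they are $1$ and $c$. Hence $e$ has rank one modulo every prime, and $\tr e$ is a unit. The matrix units $u_{jk}$ satisfy
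\[\sum_{j,k}u_{jk}\,e\,u_{kj}=\tr e.\]
So the map $N\to P^{\oplus4}$ given by $x\mapsto(eu_{kj}x)_{j,k}$ has the left inverse $(y_{jk})\mapsto(\tr e)^{-1}\sum u_{jk}y_{jk}$. This proves (1).

The space $N[\lambda]$ is a $\Mat(E')$-module, so it equals $(E')^2\otimes\Pi$ with $\Pi=\Hom_{\Mat(E')}((E')^2,N[\lambda])$. Since $\lambda(e)$ has rank one, $P[\lambda]=eN[\lambda]\cong\Pi$. This proves (2).
\end{proof}

\section{Shimura curves and their special fibres}
\subsection{Notation}
Let $F$ be a totally real field, and put $G_F=\Gal(\overline F/F)$ and $G_p=\GL_2(F\otimes\Q_p)$. Let $D$ be a quaternion division algebra over $F$, split at exactly one infinite place and at all places above $p$. Let $\qa,\qb\nmid p$ be distinct primes at which $D$ splits. Let $D'$ be obtained from $D$ by changing the invariants at $\qa$ and $\qb$. Let $\Db$ be the definite algebra obtained from $D$ by changing the invariants at $\qb$ and at the split infinite place. We identify the algebras at the finite places where their invariants agree.

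Fix a tame level $U^p=\prod_{v\nmid p}U_v$ for $D$ which is maximal at $\qa$ and $\qb$. Let $V^p$ and $W^p$ be the tame levels for $D'$ and $\Db$ which are maximal at these two places and agree with $U^p$ elsewhere. We write $U^p(\n)$ or $W^p(\n)$ for the subgroup whose elements are upper triangular modulo $\n$.

The letter $K$ denotes a sufficiently small compact open subgroup of $G_p$. For $\n\mid\qa\qb$, let $M_K(\n)/F$ be the Shimura curve for $D$ of level $KU^p(\n)$. Let $M'_K/F$ be the Shimura curve for $D'$ of level $KV^p$. For $\n\mid\qa$, put
\[Z_K(\n)=\Db^\times\backslash(\Db\otimes_F\A_{F,f})^\times/KW^p(\n),\]
and let $S_K(\n)$ be the module of functions $Z_K(\n)\to\OO$.

Choose a uniformiser $\varpi_v$ at each finite place $v$. For $\q\in\{\qa,\qb\}$, the two degeneracy maps $\pi_1,\pi_2$ from level $\n\q$ to level $\n$ are right translation by $1$ and by $\eta_\q=\mathrm{diag}(1,\varpi_\q)$. On cohomology, and on functions, they induce
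\[i_\q(a,b)=\pi_1^*a+\pi_2^*b,\qquad i_\q^\dagger(x)=(\pi_{1*}x,\pi_{2*}x).\]

Let $\varphi_v\in G_F$ be a geometric Frobenius element at $v$. There are two conventions for canonical models, and either may be used, provided it is the same for $D$ and $D'$. The convention determines a sign $\epsilon$, such that at a place $v$ of good reduction $\Fr$ acts on the set of geometric components as multiplication by $\varpi_v^\epsilon$. For any finite $v$ we let $z_v$ be translation by the central element $\varpi_v^\epsilon$, and we put $s_v=z_v^*$.

\subsection{Integral models}\label{sec:models}
We use two classical descriptions of bad reduction. In each, changes of level and translations away from the prime of reduction extend to finite \'etale maps of the models, and the description is compatible with them.

\smallskip\noindent\emph{(a) The curves for $D$ at $\qb$.} See \cite[\S\S6, 9--11]{Car1} and \cite[\S\S8--12]{Jar}, or \cite{Buz} if $F=\Q$. Let $\n\mid\qa$. The curve $M_K(\n)$ has a smooth proper model, with special fibre $C$ say. The curve $M_K(\n\qb)$ has a regular semistable model, to which the degeneracy maps at $\qb$ extend as finite flat maps. Its special fibre consists of two copies of $C$ crossing at the supersingular points. After composing $\pi_2$ with a power of $z_\qb$, which does not affect the kernel of $i_\qb^\dagger$, we have
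\begin{equation}\label{eq:cong}
(\pi_1,\pi_2)=(1,\Fr)\text{ on the first copy},\qquad(\pi_1,\pi_2)=(\Fr,z_\qb)\text{ on the second}.
\end{equation}
The set of supersingular points is $Z_K(\n)$, and $\Fr^2=z_\qb$ on this set.

We orient the edges of the dual graph from the first copy to the second. The modules $X$ and $\check X$ for this model are denoted $X_K(\n\qb)$ and $\check X_K(\n\qb)$.

\smallskip\noindent\emph{(b) The curve for $D'$ at $\qa$.} This is the \v Cerednik--Drinfeld theorem; see \cite[Theorem 5.3]{Var}, or \cite{BC} if $F=\Q$. The curve $M'_K$ has a regular semistable model whose special fibre has rational components. Its dual graph is
\[\Db^\times\backslash\bigl(\mathscr T\times\Z\times(\Db\otimes_F\A_{F,f}^{\qa})^\times/KW^{p,\qa}\bigr),\]
where $\mathscr T$ is the Bruhat--Tits tree of $\GL_2(F_\qa)$, and this group acts on $\Z$ through the valuation of the determinant. Frobenius acts on the graph by shifting $\Z$ one step, and $\Fr^2=z_\qa$ on the graph. The modules $X$ and $\check X$ for this model are denoted $Y_K$ and $\check Y_K$.

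\subsection{Hecke algebras}\label{sec:hecke}
Let $\mathscr H$ be the polynomial algebra over $\OO$ on the usual operators $T_v,S_v$, for the primes $v\nmid p\qa\qb$ at which $D$ and $U^p$ are unramified. Fix a maximal ideal $\m$ of $\mathscr H$ in the support of some $H^1(M_K(\qa\qb))$, whose Galois representation $\rhobar$ is absolutely irreducible. Let $\T_K$ be the image of $\mathscr H$ in the endomorphisms of $H^1(M_K(\qa\qb))_\m$, and let $\T=\varprojlim_K\T_K$. This local ring acts on each $H^1(M_K(\n))_\m$. By the classical Jacquet--Langlands correspondence it also acts on $H^1(M'_K)_\m$, and it surjects onto the analogous algebra $\T'$ for $D'$.

We recall two facts about the cohomology of these curves. First, $H^0$ and $H^2$ vanish after localising at $\m$, because translations act on the set of components through the reduced norm (see for example \cite[\S2]{MS}). Secondly, $H^1_\m\otimes\overline\Q_p$ is a direct sum of two-dimensional representations $\sigma_\lambda$ of $G_F$, on each of which $\T_K$ acts by a character $\lambda$ \cite[\S2]{Car2}. By the Eichler--Shimura relation, for almost all $v$ the trace of $\sigma_\lambda(\varphi_v)$ is the value of $\lambda$ on a Hecke operator independent of $\lambda$, and its determinant is $\lambda(\Nm v\cdot s_v)$.

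The centre acts on the curves of level $K$ through a ray class group unramified at $\qa$ and $\qb$. For $\q\in\{\qa,\qb\}$, it follows that $z_\q=z_v$ on these curves for infinitely many $v$. Thus $s_\q$ is the action of a unit of $\T$. We put
\[\Phi_\q=s_\q^{-1}\varphi_\q^2\in\T[G_F],\qquad c_\q=(\Nm\q)^2.\]

\begin{lemma}\label{lem:gal}
There is a representation $\rho:G_F\to\GL_2(\T)$ with the following properties. The map $\rho:\T[G_F]\to\Mat(\T)$ is surjective, and the actions of $\T[G_F]$ on $H^1(M_K(\n))_\m$ and $H^1(M'_K)_\m$ factor through it. Moreover $\det\rho(\Phi_\q)=c_\q$ for $\q\in\{\qa,\qb\}$.
\end{lemma}
\begin{proof}
A residually absolutely irreducible representation whose traces lie in a complete local subring with finite residue field can be defined over that subring, uniquely up to conjugacy \cite[Th\'eor\`emes 1, 2]{Car3}. So the $\sigma_\lambda$ are the specialisations of one representation over $\T_K$, and we obtain $\rho$ in the limit. Surjectivity follows from Burnside's theorem and Nakayama's lemma. The kernel of $\rho$ kills every $\sigma_\lambda$, and hence kills the cohomology groups, which are torsion free.

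By class field theory, $\varphi_v\mapsto\Nm v\cdot s_v$ defines a character $G_F\to\T_K^\times$ unramified at $\q$. It equals $\det\rho$ by the Chebotarev theorem. Hence $\det\rho(\Phi_\q)=s_\q^{-2}(\Nm\q\cdot s_\q)^2=c_\q$.
\end{proof}
For $\lambda:\T\to E'$ we write $\rho_\lambda=\lambda\circ\rho$.

\subsection{The exact sequences of Ribet and Rajaei}
With constant coefficients, these sequences are the chain and cochain complexes of the graph in \ref{sec:models}(b).

\begin{proposition}\label{prop:graph}
After localising at $\m$, the following hold.
\begin{enumerate}
\item For $\n\mid\qa$, the maps $X_K(\n\qb)\to S_K(\n)\to\check X_K(\n\qb)$ are isomorphisms. They commute with $i_\qa$ and $i_\qa^\dagger$.
\item There are exact sequences
\begin{gather*}
0\to Y_K\to S_K(\qa)\xrightarrow{\ i_\qa^\dagger\ }S_K(1)^{\oplus2}\to0,\\
0\to S_K(1)^{\oplus2}\xrightarrow{\ i_\qa\ }S_K(\qa)\to\check Y_K\to0.
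\end{gather*}
\end{enumerate}
All these maps commute with $\mathscr H$, with pullback as $K$ shrinks, and with translation by $G_p$.
\end{proposition}
\begin{proof}
For the graph in \ref{sec:models}(a) we have $C^1=S_K(\n)$ and $C^0=H^0(M_K(\n))^{\oplus2}$. So $C^0_\m=0$, which gives the isomorphisms in (1).

The group $\GL_2(F_\qa)$ is transitive on the edges of $\mathscr T\times\Z$, and the stabiliser of the standard edge is the Iwahori subgroup. It has two orbits on vertices. The two ends of the standard edge represent these orbits, and their stabilisers are $\GL_2(\OO_{F,\qa})$ and its conjugate by $\eta_\qa$. The graph in \ref{sec:models}(b) therefore has edge set $Z_K(\qa)$ and vertex set $Z_K(1)\sqcup Z_K(1)$. An edge $x$ joins $\pi_1(x)$ in the first copy to $\pi_2(x)$ in the second, and we orient it in this direction. After a change of sign on the first summand of $C^0=S_K(1)^{\oplus2}$, we have $d=i_\qa$ and $\partial=i_\qa^\dagger$. Since $\ker d=H^0(M'_K)$ and $\coker\partial=H^2(M'_K)(1)$ vanish at $\m$, we obtain (2).

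The compatibilities hold because the operations in question are pullbacks and traces along finite \'etale maps of the models.
\end{proof}

\section{Completed cohomology and Frobenius eigenspaces}
\subsection{Completed cohomology}
For a direct system $(L_K)$ of $\mathscr H$-modules which are finite free over $\OO$, put
\[\widetilde L=\varprojlim_r\,\bigl(\varinjlim_K L_{K,\m}\bigr)/\varpi^r.\]
This module is $\OO$-torsion free. A short exact sequence of such systems stays exact modulo $\varpi^r$, so it gives a short exact sequence of completions.

In this way we obtain $\tS(\n)$, $\tX(\n\qb)$, $\tXc(\n\qb)$, $\tY$ and $\tYc$. The systems $H^1(M_K(\n))$ and $H^1(M'_K)$ give modules $\tH(\n)$ and $\tH'$. These are the localisations at $\m$ of Emerton's completed cohomology, because $H^2$ of a smooth proper curve is torsion free. By Lemma \ref{lem:gal} they are modules over $\Mat(\T)$, and this action commutes with $G_p$.

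Let $\n\mid\qa$, and let $\tH_\red(\n\qb)$ be the completion of $H^1$ of the special fibres of the $M_K(\n\qb)$ at $\qb$. From \eqref{eq:sp} and \eqref{eq:norm} we get exact sequences
\begin{gather}
0\to\tH_\red(\n\qb)\to\tH(\n\qb)\to\tX(\n\qb)(-1)\to0,\label{eq:A}\\
0\to\tXc(\n\qb)\to\tH_\red(\n\qb)\xrightarrow{\ \omega\ }\tH(\n)^{\oplus2}\to0,\label{eq:B}\\
0\to\tYc\to\tH'\to\tY(-1)\to0.\label{eq:C}
\end{gather}
For \eqref{eq:B} we used smooth proper base change, and for \eqref{eq:C} the rationality of the components. The sequences are equivariant for $\T$, for $G_p$ and for the decomposition group at the prime of reduction. Since $\Fr^2=z_\q$ on each of the two graphs,
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_\qb&=1\text{ on }\tXc(\n\qb),&\qquad\Phi_\qb&=c_\qb\text{ on }\tX(\n\qb)(-1),\\
\Phi_\qa&=1\text{ on }\tYc,&\Phi_\qa&=c_\qa\text{ on }\tY(-1).
\end{aligned}
\end{equation}

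The representations $\tH(\n)$ and $\tH'$ of $G_p$ are $\varpi$-adically admissible \cite[Theorem 2.2.11]{Emint}. For a complete torsion free module this means that the reduction modulo $\varpi$ is smooth and admissible. That property passes to subquotients, and our sequences stay exact modulo $\varpi$. So all their terms are $\varpi$-adically admissible.

\begin{definition}
For $\q\in\{\qa,\qb\}$, a class in $\tH(\n\q)$ is \emph{$\q$-new} if it is killed by $i_\q^\dagger$. We write $\tH^{\new}$ for the $\Mat(\T)[G_p]$-submodule of $\tH(\qa\qb)$ consisting of the classes which are both $\qa$-new and $\qb$-new.
\end{definition}

\begin{proposition}\label{prop:new}
Every class in $\tXc(\n\qb)$ is $\qb$-new. If $y\in\tH(\n\qb)$ is $\qb$-new, then $(\Phi_\qb-c_\qb)^2y\in\tXc(\n\qb)$.
\end{proposition}
\begin{proof}
We drop the subscript $\qb$, and put $V=\Nm\qb\cdot\varphi^{-1}$. We claim that if $x\in\tH_\red(\n\qb)$ and $\omega(x)=(a,b)$, then
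\begin{equation}\label{eq:trace}
i^\dagger(x)=(a+Vb,\ Va+s^{-1}b).
\end{equation}
This is an identity between two maps, so it is enough to prove it at finite level. The trace along a finite flat map commutes with base change \cite[XVII, 6.2.3]{SGA4}, so we may compute $\pi_{j*}$ on the special fibre. There it is the sum of the traces along the two copies of $C$. Indeed, the two corresponding maps of sheaves on $C$ agree away from the supersingular points, and a map to a constant sheaf is determined on a dense open set. Since $\Fr:C\to C$ has degree $\Nm\qb$ and $\Fr^*=\varphi$, we have $\Fr_*=V$. Also $z_*=s^{-1}$. Now \eqref{eq:trace} follows from \eqref{eq:cong}.

In particular $i^\dagger$ kills $\ker\omega=\tXc(\n\qb)$, which is the first assertion. Next let $y$ be $\qb$-new, and put $x=(\Phi-c)y$. Then $x$ is $\qb$-new, and it lies in $\tH_\red(\n\qb)$ by \eqref{eq:A} and \eqref{eq:Phi}. Formula \eqref{eq:trace} gives $a=-Vb$ and $V^2b=s^{-1}b$. The second equation says that $\Phi b=cb$, and the first then gives $\Phi a=ca$. Hence $(\Phi-c)x\in\ker\omega$.
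\end{proof}

\subsection{Mazur's principle}
This subsection is not used later. In it $\qa$ is an arbitrary auxiliary prime. Let $J_B$ be the functor on admissible Banach representations of $G_p$ which takes locally analytic vectors and then Emerton's Jacquet module for the upper triangular subgroup $B$. It is additive and left exact \cite{ST,EmJ}.

\begin{theorem}\label{thm:mazur}
Let $\lambda:\T\to E'$ be such that $\rho_\lambda$ is unramified at $\qb$. If $\lambda$ occurs in $\tH(\qb)$, then it occurs in $\tH(1)$. If $\lambda$ occurs in $J_B(\tH(\qb)_E)$, then it occurs in $J_B(\tH(1)_E)$.
\end{theorem}
\begin{proof}
Let $\tau$ be an element of inertia at $\qb$ which maps to a generator of $\Z_p(1)$. For a regular semistable curve, the Picard--Lefschetz formula \cite[XV]{SGA7} says that $\tau-1$ is, up to sign, the composite
\[H^1(\cX_\eta)\to X(-1)\cong X\subset C^1\to\check X\subset H^1(\cX_\eta).\]
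By Proposition \ref{prop:graph}(1), the kernel of $\tau-1$ on $\tH(\qb)$ is therefore $\tH_\red(\qb)$.

Let $\mathscr F(L)$ denote either $L[\lambda]$ or $J_B(L_E)[\lambda]$, and suppose that $\mathscr F(\tH(1))=0$. The space $N=\mathscr F(\tH(\qb))$ is a $\Mat(E')$-module on which $G_F$ acts through $\rho_\lambda$. So $\tau-1$ kills $N$. By left exactness and \eqref{eq:B},
\[N=\mathscr F(\tH_\red(\qb))=\mathscr F(\tXc(\qb)).\]
Thus $\Phi_\qb$ acts trivially on $N$. But $\rho_\lambda(\Phi_\qb)$ has determinant $c_\qb\ne1$, and a non-zero $\Mat(E')$-module is faithful. Hence $N=0$.
\end{proof}

\subsection{The $p$-adic Jacquet--Langlands correspondence}
We begin with the integral statement.

\begin{theorem}\label{thm:RR}
There are $\T$-equivariant exact sequences of $\varpi$-adically admissible representations of $G_p$ over $\OO$
\begin{gather*}
0\to\tY\to\tX(\qa\qb)\xrightarrow{\ i_\qa^\dagger\ }\tX(\qb)^{\oplus2}\to0,\\
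0\to\tXc(\qb)^{\oplus2}\xrightarrow{\ i_\qa\ }\tXc(\qa\qb)\to\tYc\to0.
\end{gather*}
\end{theorem}
\begin{proof}
Complete the sequences of Proposition \ref{prop:graph}(2), and use the identifications $\tX(\n\qb)=\tS(\n)=\tXc(\n\qb)$ given by Proposition \ref{prop:graph}(1).
\end{proof}

By the same identifications, $\tY$ is also the kernel of $i_\qa^\dagger$ on $\tXc(\qa\qb)$. All classes in $\tXc(\qa\qb)$ are $\qb$-new, so inside $\tH(\qa\qb)$ we have
\begin{equation}\label{eq:Y}
\tY=\tXc(\qa\qb)\cap\tH^{\new}.
\end{equation}

\begin{proposition}\label{prop:main}
Let $N$ be either $\tH'_E$ or $\tH^{\new}_E$.
\begin{enumerate}
\item As Banach representations of $G_p$ with an action of $\T$, the space $\tY_E$ is a direct summand of $N$, and $N$ is a direct summand of $\tY_E^{\oplus4}$.
\item For every $\lambda:\T\to E'$ there is an isomorphism $N[\lambda]\cong\rho_\lambda\otimes_{E'}\tY[\lambda]$ of Banach representations of $G_F\times G_p$, where $G_F$ acts on the first factor and $G_p$ on the second.
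\end{enumerate}
\end{proposition}
\begin{proof}
For $N=\tH'_E$, take $\Phi=\Phi_\qa$ and $c=c_\qa$. By \eqref{eq:C} and \eqref{eq:Phi}, the operator $(\Phi-1)(\Phi-c)$ kills $N$, and $N_c$ maps isomorphically onto $\tY(-1)_E$. The Tate twist does not affect the actions of $\T$ and $G_p$.

For $N=\tH^{\new}_E$, take $\Phi=\Phi_\qb$ and $c=c_\qb$. By Proposition \ref{prop:new} and \eqref{eq:Y} we have $(\Phi-c)^2N\subset\tY_E$, and $\Phi=1$ on this subspace by \eqref{eq:Phi}. So $(\Phi-1)(\Phi-c)^2$ kills $N$, and $N_1=\tY_E$.

In both cases $\det\rho(\Phi)=c$ by Lemma \ref{lem:gal}, and $c\neq0,1$ in $E$. Apply Lemma \ref{lem:matrix} with $A=\T[1/p]$. The resulting maps are continuous and $G_p$-equivariant, because $\Mat(A)$ acts by bounded operators commuting with $G_p$.
\end{proof}

\begin{corollary}\label{cor:eigen}
For every $\lambda:\T\to E'$ we have $\tH'[\lambda]\cong\tH^{\new}[\lambda]$ as representations of $G_F\times G_p$. In particular, composition with $\T\to\T'$ is a bijection from the systems of eigenvalues for $\T'$ occurring in $\tH'$ to the systems for $\T$ occurring in $\tH^{\new}$. Both sets consist of the systems occurring in $\tY$.
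\end{corollary}
\begin{proof}
Both eigenspaces are isomorphic to $\rho_\lambda\otimes\tY[\lambda]$, and $\T$ acts on $\tH'$ through its quotient $\T'$.
\end{proof}

\begin{remark}
There is a second reason to avoid the monodromy pairing: a map which is injective at every finite level need not remain so after completion. The monodromy map $\tY\to\tYc$ is, up to sign, the composite $\tY\subset\tS(\qa)\to\tYc$. By Theorem \ref{thm:RR} its kernel is isomorphic to that of $i_\qa^\dagger i_\qa$ on $\tS(1)^{\oplus2}$. This operator is a $2\times2$ matrix with determinant $(\Nm\qa+1)^2-S_\qa^{-1}T_\qa^2$. So the kernel is non-zero whenever this determinant vanishes on a system of eigenvalues occurring in $\tS(1)$, which is the level raising condition of \cite[Corollary 5.20]{New}. In that situation the injectivity asserted in \cite[Lemma 4.37]{New} fails. For a similar reason we do not claim that $i_\qb^\dagger$ and $\omega$ have the same kernel on $\tH_\red$; compare \cite[Proposition 4.27]{New}. The proof above shows that the correspondence depends on neither assertion.
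\end{remark}

\section{Eigenvarieties and the overconvergent correspondence}
Let $\widehat T$ be the rigid space over $E$ of continuous characters of the diagonal torus of $G_p$. For an admissible Banach representation $N$ of $G_p$, the dual of $J_B(N)$ is the space of sections of a coherent sheaf $\mathscr M(N)$ on $\widehat T$. The assignment $N\mapsto\mathscr M(N)$ is an additive contravariant functor; see \cite{EmJ} and \cite[\S2.3]{Emint}.

\begin{definition}
Suppose that a commutative $\OO$-algebra $A$ acts on $N$ by continuous $G_p$-endomorphisms. The \emph{eigenvariety} $\mathscr E(N,A)$ is the relative spectrum over $\widehat T$ of the image of $\OO_{\widehat T}\otimes_\OO A$ in the sheaf of endomorphisms of $\mathscr M(N)$.
\end{definition}

\begin{theorem}\label{thm:ocjl}
The maps $\tH'\to\tY(-1)$ of \eqref{eq:C} and $\tY\to\tH^{\new}$ of \eqref{eq:Y} induce isomorphisms
\[\mathscr E(\tH'_E,\T')\cong\mathscr E(\tY_E,\T)\cong\mathscr E(\tH^{\new}_E,\T)\]
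of rigid spaces over $\widehat T$, compatible with the Hecke operators.
\end{theorem}
\begin{proof}
Suppose that $N$ is a $\T$-equivariant direct summand of a finite sum of copies of $N'$. By additivity, a local section of $\OO_{\widehat T}\otimes\T$ which kills $\mathscr M(N')$ also kills $\mathscr M(N)$. Proposition \ref{prop:main}(1) therefore shows that $\mathscr M(\tH'_E)$, $\mathscr M(\tY_E)$ and $\mathscr M(\tH^{\new}_E)$ have the same annihilator. The three eigenvarieties formed using $\T$ are thus the relative spectrum of the same quotient of $\OO_{\widehat T}\otimes\T$. Finally $\mathscr E(\tH'_E,\T)=\mathscr E(\tH'_E,\T')$, because $\T\to\T'$ is surjective.
\end{proof}

\begin{remark}
The proof identifies the structure sheaves directly. It does not require the eigenvarieties to be reduced or equidimensional, or their classical points to be dense.
\end{remark}

\end{document}
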